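\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Conditions for boundedness of Christ--Journ\'e commutators below $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents for which the Christ--Journ\'e commutators on $\R^n$, $n\ge2$, map a product of Lebesgue spaces into $L^p$ or weak $L^p$ with $1/2<p\le1$. In the plane our strong type condition is exact for all smaller $p$ as well. In higher dimensions its sufficiency for all smaller $p$ is equivalent to the Nikodym maximal conjecture.
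\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines when the Christ--Journ\'e commutators map a product of Lebesgue spaces into $L^p$ with $p\le1$. These operators are versions of the Calder\'on commutators in which difference quotients are replaced by averages of arbitrary functions, called symbols, over line segments. Christ and Journ\'e \cite{CJ} proved their $L^p$ boundedness for bounded symbols and $1<p<\infty$. The weak type $(1,1)$, again for bounded symbols, is due to Grafakos and Honz\'ik \cite{GH} in the plane and to Seeger \cite{S14} in all dimensions; see \cite{DL} for higher orders and \cite{LLS} for rough kernels. Motivated by Bressan's mixing problem, Seeger, Smart and Street \cite{SSS} allowed unbounded symbols and obtained all estimates with input exponents larger than $1$ and $p\ge1$.

The range $p<1$ is left open in \cite{SSS}, and we know of no description of it in any dimension $n\ge2$. On the line it was treated by Duong, Grafakos and Yan \cite{DGY}. In higher dimensions there are results for symbols that come from gradients, where Sobolev's inequality is available \cite{Cal,Lai}. The theory of multilinear operators with rough homogeneous kernels \cite{DS,Hon,Cen} does not apply, because the kernel here is carried by collinear points.

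Our method comes from the work of Grafakos, Nakamura, Nguyen and Sawano \cite{GNNS} on Hardy space estimates for operators with smooth kernels. They expand every input, even one in $L^q$ with $q>1$, into bounded atoms with controlled overlap. They then cut each term at the size of its smallest cube and majorize the sum by a product of maximal functions. For the commutators a single atom does not produce enough decay, so we cut at the \emph{second} smallest cube. Below that size all inputs but one are bounded, and \cite{SSS} applies. Above it at least two atoms are small, and this makes single-scale estimates summable. For other ways of passing from one scale to many, see \cite{BRS,CDY}. At the endpoints we sort the atoms by height instead, and adapt an argument of Seeger \cite{S96,S14}.

Let $n\ge2$, $m\ge1$ and $0<\gamma\le1$. Let $K$ be a tempered distribution on $\R^n$ with $\|\widehat K\|_{L^\infty}\le1$ which agrees away from the origin with a function satisfying
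\begin{equation}\label{CZ}
|K(y)|\le|y|^{-n},\qquad |K(y+h)-K(y)|\le|h|^\gamma|y|^{-n-\gamma}\quad(2|h|\le|y|).
\end{equation}
For $f_0,\dots,f_m\in C_c^\infty(\R^n)$ the \emph{Christ--Journ\'e commutator} of order $m$ is
\begin{equation}\label{def}
\C(\vec f\,)(x)=\int_{\R^n}K(y)f_0(x-y)\prod_{l=1}^mAf_l(x,y)\,dy,\qquad Af(x,y)=\int_0^1f(x-ty)\,dt.
\end{equation}
The outer integral denotes the action of $K$ on a test function. Throughout, $1\le p_0,\dots,p_m\le\infty$ and $0<p<\infty$ satisfy $1/p=\sum_l1/p_l$. We reserve the letter $D$ for the index
\[
D=\sum_{l=0}^m\Big(\frac n{p_l}-1\Big)_+ ,
\]
and we put $L_m=m^2\log^3(2+m)$.

Let $\av h_{q,E}=(|E|^{-1}\int_E|h|^q)^{1/q}$. The Nikodym maximal function is
\[
\mathcal N_\delta h(x)=\sup_{|\omega|=1}\int_0^1\av h_{1,B(x-t\omega,\delta)}\,dt,
\]
and the Nikodym maximal conjecture in $\R^n$ states that
\begin{equation}\label{Nik}
\|\mathcal N_\delta h\|_{L^n}\le C_\epsilon\delta^{-\epsilon}\|h\|_{L^n}\qquad(0<\delta\le1,\ \epsilon>0).
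\end{equation}
For $n=2$ this is a theorem of C\'ordoba \cite{Cor}. See \cite{Tao} for its relation to the Kakeya problem.

We prove four theorems.

\begin{theorem}\label{strong}
Let $p\le1$ and $D<n-1$. If $p>1/2$, or if $n=2$, then
\begin{equation}\label{main}
\|\C(\vec f\,)\|_{L^p}\le CL_m\prod_{l=0}^m\|f_l\|_{L^{p_l}},
\end{equation}
where $C$ depends only on $n$, $\gamma$ and the list of finite exponents $p_l$.
\end{theorem}

\begin{theorem}\label{weak}
Let $p>1/2$ and $D=n-1$, and assume that no $p_l$ equals $n$. Then
\begin{equation}\label{mainw}
\|\C(\vec f\,)\|_{L^{p,\infty}}\lesssim\prod_{l=0}^m\|f_l\|_{L^{p_l}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
Let $K=\mathrm{p.v.}\,\Omega(y/|y|)|y|^{-n}$, where $\Omega\not\equiv0$ is smooth, real and of mean zero. Then \eqref{main} fails if $D\ge n-1$. The estimate \eqref{mainw} fails if $D>n-1$, and also if $D=n-1$ and some $p_l$ equals $n$.
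\end{theorem}

\begin{theorem}\label{equiv}
For each $n\ge2$ the following are equivalent.
\begin{enumerate}
\item[(a)] The conjecture \eqref{Nik} holds in $\R^n$.
\item[(b)] The estimate \eqref{main} holds for all $m$, all $K$, and all exponents with $p\le1$ and $D<n-1$.
\item[(c)] For one kernel as in Theorem \ref{sharp} and infinitely many $m$, the operator $\C$ is bounded from $L^\infty\times L^n\times\dots\times L^n$ to $L^{n/m}$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) For $p>1$ the condition $D<n-1$ is automatic, and \eqref{main} is proved in \cite{SSS}. Since $n/p\le D+m+1$, the strong type range is now known completely if $m\le n$ or $n=2$, and the weak type range if $m<n$. For $m=1$ the strong type holds exactly when $p_0,p_1>1$ and $p>n/(n+1)$. Theorem \ref{weak} includes the case of one input in $L^1$, in any position.

(2) Two cases are not settled here. For $n\ge3$ and $p\le1/2$ we prove \eqref{main} only under \eqref{Nik}; Theorem \ref{equiv} shows that a result for all $m$ cannot avoid this hypothesis. We also do not decide the weak type when $D=n-1$, $p\le1/2$ and no $p_l$ equals $n$.
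\end{remark}

We close with some notation. We write $U\lesssim V$ for $U\le CV$, and $c$ denotes a small positive constant. The unit sphere is $\Sp$. A cube $Q$ has side length $\ell(Q)$, and $3Q$ is its concentric dilate. We let $M$ be the uncentered Hardy--Littlewood maximal operator, and $M^{(q)}h=M(|h|^q)^{1/q}$. We fix an even function $0\le\phi\in C_c^\infty(B(0,1))$ of integral one and put $\phi_t=t^{-n}\phi(\cdot/t)$. All functions are Borel.

\section{Preliminary and related results}

\subsection{Atoms and known inequalities}
We use the following case of the main theorem of \cite{SSS}.

\begin{theorem}[\cite{SSS}]\label{SSS}
Let $1<q<\infty$ and $0\le a\le m$. Then
\[
\|\C(\vec h)\|_{L^q}\le C(n,\gamma,q)L_m\|h_a\|_{L^q}\prod_{l\ne a}\|h_l\|_{L^\infty}.
\]
\end{theorem}

The next lemma is a dyadic form of the decomposition into bounded atoms used in \cite{GNNS}. We group together the atoms of equal size.

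\begin{lemma}\label{atoms}
Let $f$ be bounded with compact support. Then $f=\sum_{\nu\in\Z}f_\nu$ almost everywhere, where $|f_\nu|\le F_\nu$ and $F=\sum_\nu F_\nu\lesssim Mf$. On each dyadic cube of side $2^\nu$, the function $f_\nu$ has integral zero and $F_\nu$ is constant.
\end{lemma}

\begin{proof}
For $k\in\Z$ let $\mathcal Q_k$ consist of the maximal dyadic cubes with $\av f_{1,Q}>2^k$. Let $g_k$ be obtained from $f$ by replacing it by its mean on each of them. Then $|g_k|\le2^{n+k}$, and $g_k=f$ for large $k$. The difference $g_{k+1}-g_k$ vanishes off the cubes of $\mathcal Q_k$ and has integral zero on each. Let $f_\nu$ and $F_\nu$ be the sums of $(g_{k+1}-g_k)\chi_Q$ and of $2^{n+k+2}\chi_Q$ over all pairs $(k,Q)$ with $Q\in\mathcal Q_k$ and $\ell(Q)=2^\nu$. A point $x$ lies in a cube of $\mathcal Q_k$ only if $2^k\lesssim Mf(x)$, so $F\lesssim Mf$.
\end{proof}

\begin{lemma}\label{GK}
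Let $0<p\le r\le1$, let $G_k\ge0$ be supported in cubes $Q_k$, and let $\lambda_k\ge0$. Then
\[
\Big\|\sum_kG_k\Big\|_{L^p}\lesssim\Big\|\Big(\sum_k\av{G_k}_{r,Q_k}^r\chi_{Q_k}\Big)^{1/r}\Big\|_{L^p},\qquad
\Big\|\sum_k\lambda_k\chi_{3Q_k}\Big\|_{L^p}\lesssim\Big\|\sum_k\lambda_k\chi_{Q_k}\Big\|_{L^p}.
\]
\end{lemma}

\begin{proof}
For $r=1$ the first inequality goes back to Grafakos and Kalton \cite{GK}. This case and the second inequality are in \cite[Lemmas 2.3 and 2.4]{GNNS}, the case $p=1$ being trivial. For $r<1$ use $(\sum G_k)^r\le\sum G_k^r$ and the exponent $p/r$.
\end{proof}

We also need the Fefferman--Stein inequality: for $0<q<\min(\rho,t)$ and $t<\infty$,
\begin{equation}\label{FS}
\big\|(M^{(q)}h_j)_j\big\|_{L^t(\ell^\rho)}\lesssim\|(h_j)_j\|_{L^t(\ell^\rho)}.
\end{equation}

\subsection{Reductions in the proof of the main results}
Let $\eta\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,1/2)$. Put
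\[
K_j(y)=K(y)\big(\eta(2^{-j}y)-\eta(2^{1-j}y)\big)=2^{-jn}\kappa_j(2^{-j}y).
\]
The functions $\kappa_j$ are supported in $1/4\le|y|\le1$, and they are uniformly bounded and $\gamma$-H\"older continuous. Let $\C_j$ be the operator \eqref{def} with kernel $K_j$. The sums $\sum_{j_1\le j\le j_2}K_j$ satisfy the hypotheses on $K$ up to a uniform constant, so Theorem \ref{SSS} applies to them.

Fix $N$, redefine $K_j=0$ for $|j|>N$, and let $\T=\sum_j\C_j$. For a test function $\Psi$, the boundedness of $\widehat K$ gives
\[
\limsup_{N\to\infty}|\av{K,\eta(2^{N+1}\cdot)\Psi}|\lesssim|\Psi(0)|.
\]
Hence $|\C(\vec f\,)|\le\liminf_N|\T(\vec f\,)|+C\prod_l|f_l|$ pointwise. By the inequalities of Fatou and H\"older, it suffices to estimate $\T$ uniformly in $N$.

Let $I=\{l:p_l<\infty\}$, and normalize $\|f_l\|_{L^\infty}\le1$ for $l\notin I$. For $l\in I$ let $f_{l,\nu}$, $F_{l,\nu}$ and $F_l$ be given by Lemma \ref{atoms}.

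\begin{proposition}\label{key}
The following hold uniformly in $N$.
\begin{enumerate}
\item[(i)] Let $p\le1$ and $D<n-1$, and assume either $p>1/2$ or \eqref{Nik}. Then
\[
\|\T(\vec f\,)\|_{L^p}\lesssim L_m\prod_{l\in I}\|F_l\|_{L^{p_l}}.
\]
\item[(ii)] Under the hypotheses of Theorem \ref{weak} there is a constant $C_0$ such that
\[
|\{|\T(\vec f\,)|>C_0\}|\le C_0\sum_{l\in I}\|f_l\|_{L^{p_l}}^{p_l}.
\]
\end{enumerate}
\end{proposition}

If $D<n-1$, then every $p_l$ exceeds $1$, so $\|F_l\|_{L^{p_l}}\lesssim\|f_l\|_{L^{p_l}}$. Thus (i) gives Theorem \ref{strong} and the implication (a)$\Rightarrow$(b) in Theorem \ref{equiv}. Theorem \ref{weak} follows by applying (ii) to the functions $\lambda^{-p/p_l}f_l/\|f_l\|_{L^{p_l}}$, $\lambda>0$. The two parts of the proposition are proved in the next two sections. The remaining assertions are proved in Section \ref{ex}.

\section{The strong type}

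In this section the implicit constants may depend on $(p_l)_{l\in I}$, but not otherwise on $m$.

\subsection{Fundamental estimates for the strong type}
Let $P_0=[0,1)^n$ and
\[
Xh(x,\omega)=\int_0^1h(x-t\omega)\,dt\qquad(x\in\R^n,\ \omega\in\Sp).
\]
The values of $\C_0(\vec h)$ on $P_0$ depend only on the restrictions of the $h_l$ to $3P_0$. If $J\subset I$ and $|h_l|\le1$ for $l\notin J$, polar coordinates give
\begin{equation}\label{pos}
|\C_0(\vec h)(x)|\lesssim\int_\Sp\prod_{l\in J}X|h_l|(x,\omega)\,d\omega.
\end{equation}
The integral of $\min(1,|y\cdot\xi|^{-2})$ over $y\in\Sp$, or over $|y|\le1$, is $O((1+|\xi|)^{-1})$. By Plancherel's theorem,
\begin{equation}\label{smooth}
\|Xh\|_{L^2(\R^n\times\Sp)}^2+\|Ah\|_{L^2(\R^n\times B(0,1))}^2\lesssim\int\frac{|\widehat h(\xi)|^2}{1+|\xi|}\,d\xi.
\end{equation}

\begin{lemma}\label{L1}
Let $1\le q_l<\infty$, $l\in J$, satisfy $\sum_J(n/q_l-1)_+<n-1$ and $\sum_J1/q_l\le2$. Then
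\[
\int_{P_0}\int_\Sp\prod_{l\in J}X|h_l|\,d\omega\,dx\lesssim\prod_{l\in J}\|h_l\|_{L^{q_l}}.
\]
\end{lemma}

\begin{proof}
Put $t_l=1/q_l$. Choose $q>n$ so close to $n$ that the numbers $\theta_l=(qt_l-1)_+/(q-1)$ have sum $\theta\le1$. Assume $\|h_l\|_{L^{q_l}}=1$, and let
\[
\Theta=\chi_{3P_0}+\sum_J|h_l|^{q_l},\qquad U=X\Theta,\qquad V=(X\Theta^{1/q})^q.
\]
On $P_0\times\Sp$ we have $1\le V\le U$ by Jensen's inequality. Moreover
\[
X|h_l|\le X\Theta^{t_l}\le U^{\theta_l}V^{t_l-\theta_l}.
\]
For $t_l\le1/q$ this is Jensen's inequality. For $t_l>1/q$ it is H\"older's inequality, since $t_l=\theta_l+(1-\theta_l)/q$. Therefore
\[
\prod_JX|h_l|\le(U/V)^\theta V^{\sum t_l}\le UV.
\]
The substitution $z=x-t\omega$ in the integral defining $U$ gives
\[
\iint UV\,d\omega\,dx\le\int\Theta(z)\int_\Sp\Big(\int_{-1}^1\Theta^{1/q}(z+t\omega)\,dt\Big)^qd\omega\,dz.
\]
Since $q>n$, the function $|t|^{-(n-1)/(q-1)}$ is integrable near $0$. By H\"older's inequality the $q$-th power is at most $C\int_{-1}^1\Theta(z+t\omega)|t|^{n-1}dt$. Hence the right-hand side is at most $C\|\Theta\|_{L^1}^2\lesssim1$.
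\end{proof}

Mixed norm estimates of the next kind originate with Christ, Duoandikoetxea and Rubio de Francia \cite{CDR}.

\begin{lemma}\label{mixed}
Assume \eqref{Nik}. Let $1<q<\infty$ and $1\le\rho<\infty$ satisfy $n/q-1<(n-1)/\rho$. Then there is $\tilde q\in(1,q)$ such that $\|Xh\|_{L^q_x(L^\rho_\omega)}\lesssim\|h\|_{L^{\tilde q}}$.
\end{lemma}

\begin{proof}
After increasing $\rho$ if necessary, we may assume that $(1/q,1/\rho)$ lies in the open triangle with vertices $(0,0)$, $(1,1)$ and $(1/n,0)$. Let $\Delta_u$, $u\ge0$, be inhomogeneous Littlewood--Paley projections, and consider the norm of $X\Delta_u\colon L^q\to L^q(L^\rho)$.

At the first two vertices this norm is $O(1)$. At the third it is $O(2^{\epsilon u})$ by \eqref{Nik}, because $|X\Delta_uh|\lesssim\sum_{i\ge0}2^{-i}\mathcal N_{2^{i-u}}h$ and $\mathcal N_\delta h\lesssim Mh$ for $\delta\ge1$. At $(1/2,1/2)$ it is $O(2^{-u/2})$ by \eqref{smooth}. Complex interpolation gives the bound $O(2^{-cu})$ at our point. By Bernstein's inequality, the norm of $X\Delta_u$ on $L^{\tilde q}$ is then $O(2^{-cu+nu(1/\tilde q-1/q)})$. This is summable if $\tilde q$ is close to $q$.
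\end{proof}

\begin{lemma}\label{cancel}
Let $|h_l|\le\chi_{3P_0}$ for $0\le l\le m$, and let $s\ge1$. If one function $h_a$ has integral zero on every dyadic cube of side $2^{-s}$, then $\|\C_0(\vec h)\|_{L^1(P_0)}\lesssim m2^{-cs}$.
\end{lemma}

\begin{proof}
Let $\sigma=2^{-s/2}$. By \eqref{smooth}, the $L^2$ norm of $A(h_l-\phi_\sigma*h_l)$ is $O(\sigma^{1/2})$. We may therefore replace $h_1,\dots,h_m$ by $\phi_\sigma*h_1,\dots,\phi_\sigma*h_m$, with total error $O(m\sigma^{1/2})$. If $a\ge1$, then $|\phi_\sigma*h_a|\lesssim2^{-s}/\sigma$, and we are done. If $a=0$, then $h_0$ is integrated against
\[
z\mapsto\kappa_0(x-z)\prod_{l=1}^mA(\phi_\sigma*h_l)(x,x-z).
\]
This function oscillates by $O(2^{-\gamma s}+m2^{-s}/\sigma)$ on each cube of side $2^{-s}$, so the cancellation of $h_0$ finishes the proof.
\end{proof}

\begin{lemma}\label{single}
Assume the hypotheses of Proposition \ref{key}(i), and let $J\subset I$ have at least two elements. There are exponents $r\in[p,1]$ and $q_l\in(1,p_l)$, $l\in J$, with
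\begin{equation}\label{improve}
\sum_{l\in J}\frac1{q_l}>\frac1r
\end{equation}
and the following property. Let $P$ be a dyadic cube of side $2^j$, let $s\ge1$, and suppose that some $h_a$ with $a\in J$ has integral zero on every dyadic cube of side $2^{j-s}$. Then
\[
\av{\C_j(\vec h)}_{r,P}\lesssim m2^{-cs}\prod_{l\in J}\av{h_l}_{q_l,3P}\prod_{l\notin J}\sup_{3P}|h_l|.
\]
\end{lemma}

\begin{proof}
By translation and dilation we may take $P=P_0$. We assume that all $h_l$ are supported in $3P_0$ and that $|h_l|\le1$ for $l\notin J$. We first choose $r$ and exponents $1<\tilde q_l<q_l<p_l$ such that \eqref{improve} holds and, without any cancellation,
\begin{equation}\label{nocanc}
\|\C_0(\vec h)\|_{L^r(P_0)}\lesssim\prod_{l\in J}\|h_l\|_{L^{\tilde q_l}}.
\end{equation}

\textbf{Case 1: $\sum_J1/p_l<2$.} Take $r=1$. If $\sum_J1/p_l\ge1$, take $q_l$ slightly smaller than $p_l$. Otherwise take $q_l\in(1,p_l)$ with $\sum_J1/q_l=1+1/(2n)$, which is possible because $|J|\ge2$. With the latter choice, $\sum_J(n/q_l-1)_+$ either has at most one nonzero term or is at most $n-3/2$. So with either choice this sum is less than $n-1$, and $\sum_J1/q_l<2$. If $\tilde q_l$ is close to $q_l$, then \eqref{nocanc} follows from \eqref{pos} and Lemma \ref{L1}.

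\textbf{Case 2: $\sum_J1/p_l\ge2$.} Now $p\le1/2$, so \eqref{Nik} is assumed. Since $D<n-1$, there are finite $\rho_l$ with $\sum_J1/\rho_l\le1$ and $n/p_l-1<(n-1)/\rho_l$. Let $\tilde q_l<p_l$ be given by Lemma \ref{mixed} for the pair $(p_l,\rho_l)$. Take any $q_l\in(\tilde q_l,p_l)$, and put $1/r=\sum_J1/p_l$. Then \eqref{nocanc} follows from \eqref{pos} and H\"older's inequality in $\omega$ and in $x$.

Now normalize $\|h_l\|_{L^{q_l}}=1$ for $l\in J$. For $H\ge1$ write $h_l=h_l^\flat+h_l^\sharp$, where $h_l^\flat=h_l\chi_{\{|h_l|\le H\}}$. For $l=a$, subtract from both pieces their means on the dyadic cubes of side $2^{-s}$; this does not change their sum. Then
\[
|h_l^\flat|\le2H,\qquad\|h_l^\flat\|_{L^{\tilde q_l}}\lesssim1,\qquad\|h_l^\sharp\|_{L^{\tilde q_l}}\lesssim H^{-c}.
\]
Apply Lemma \ref{cancel} to the term that contains only the pieces $h_l^\flat$, and \eqref{nocanc} to the other terms. The resulting bound is $C(mH^{|J|}2^{-cs}+H^{-c})$. Take for $H$ a small power of $2^s$.
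\end{proof}

\subsection{The proof of Proposition \ref{key} for the strong type}
Since $p\le1$ and every $p_l>1$, we have $|I|\ge2$. The inputs with $l\notin I$ are not decomposed and enter only through $|f_l|\le1$. Insert $f_l=\sum_{\nu_l}f_{l,\nu_l}$, $l\in I$, into $\T=\sum_j\C_j$. All sums converge absolutely, since the $F_l$ are bounded and the kernel is bounded with compact support. Write
\[
\T(\vec f\,)=\T_{\rm in}+\T_{\rm out},
\]
where $\T_{\rm out}$ collects the terms in which at least two of the $\nu_l$ are smaller than $j$.

\textbf{The inner part.} Order the pairs $(\nu_l,l)$ lexicographically. Let $(\nu_a,a)$ be the smallest and $(\nu_b,b)$ the second smallest. A term belongs to $\T_{\rm in}$ exactly when $j\le\nu_b$. It is enough to treat fixed $a$ and $b$.

Fix $\nu_b=\nu$, and sum over $j\le\nu$ and over the other $\nu_l$. In position $a$ we obtain a partial sum of the $f_{a,\mu}$, which is bounded by $F_a$. In a position $l\in I\setminus\{a,b\}$ we obtain a function bounded by $\sum_{\mu\ge\nu}F_{l,\mu}$. This majorant is constant on dyadic cubes of side $2^\nu$, so for each such cube $R$,
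\begin{equation}\label{large}
\sup_{3R}\sum_{\mu\ge\nu}F_{l,\mu}\lesssim\inf_RMF_l.
\end{equation}

Split $f_{b,\nu}=\sum_Rf_{b,\nu}\chi_R$ over these cubes. Let $G_R$ be the corresponding part of the output, and let $\lambda_R$ be the value of $F_{b,\nu}$ on $R$. A segment of length at most $2^\nu$ that meets $R$ lies in $3R$. Hence $G_R$ is supported in $3R$ and depends only on the restrictions of the inputs to $3R$. For $1<q<\min_lp_l$, Theorem \ref{SSS} and \eqref{large} give
\[
\av{G_R}_{1,3R}\le\av{G_R}_{q,3R}\lesssim L_m\lambda_R\inf_R\Big(M^{(q)}F_a\prod_{l\in I\setminus\{a,b\}}MF_l\Big).
\]
Summing over dyadic cubes of all sizes, we have $\sum_R\lambda_R\chi_R=F_b$. Lemma \ref{GK} with $r=1$ and H\"older's inequality yield
\[
\Big\|\sum_RG_R\Big\|_{L^p}\lesssim L_m\Big\|F_b\,M^{(q)}F_a\prod_{l\in I\setminus\{a,b\}}MF_l\Big\|_{L^p}\lesssim L_m\prod_{l\in I}\|F_l\|_{L^{p_l}}.
\]

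\textbf{The outer part.} Classify the terms by the set $J=\{l\in I:\nu_l<j\}$, which has at least two elements, and by the integers $s_l=j-\nu_l\ge1$, $l\in J$. Fix these data and put $s=\max_Js_l$. Their contribution is $\sum_j\C_j(\vec h_j)$, where
\[
h_{l,j}=f_{l,j-s_l}\quad(l\in J),\qquad h_{l,j}=\sum_{\mu\ge j}f_{l,\mu}\quad(l\in I\setminus J).
\]
Let $r$ and $q_l$ be given by Lemma \ref{single}. That lemma and \eqref{large} show that, for every dyadic cube $P$ of side $2^j$,
\[
\av{\C_j(\vec h_j)}_{r,P}\lesssim m2^{-cs}\inf_P\Big(\prod_{l\in J}M^{(q_l)}F_{l,j-s_l}\prod_{l\in I\setminus J}MF_l\Big).
\]
By \eqref{improve} we can choose $\rho_l>q_l$ with $\sum_J1/\rho_l=1/r$. Apply Lemma \ref{GK} to the functions $|\C_j(\vec h_j)|\chi_P$, then H\"older's inequality in $j$ and in $x$, and finally \eqref{FS}. This gives
\begin{align*}
\Big\|\sum_j\C_j(\vec h_j)\Big\|_{L^p}
&\lesssim m2^{-cs}\prod_{l\in J}\big\|(M^{(q_l)}F_{l,\nu})_\nu\big\|_{L^{p_l}(\ell^{\rho_l})}\prod_{l\in I\setminus J}\|MF_l\|_{L^{p_l}}\\
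&\lesssim m2^{-cs}\prod_{l\in I}\|F_l\|_{L^{p_l}},
\end{align*}
because $\|(F_{l,\nu})_\nu\|_{\ell^{\rho_l}}\le F_l$. The $p$-th powers of these bounds are summable over $J$ and $(s_l)_{l\in J}$. This proves part (i). \qed

\section{The weak type}

From now on constants may depend on $m$.

\subsection{Fundamental estimates for the weak type}
Fix a position $a$ and a scale $r=2^j$, and write
\begin{equation}\label{form}
\int g\,\C_j(\vec h)\,dx=\int h_a(z)\Phi(z)\,dz.
\end{equation}
Parametrize the segment in \eqref{def} from the point $z$. For $a\ge1$ this gives
\begin{multline}\label{Phi}
\Phi(z)=\int_\Sp\int_0^1\!\!\int_0^1\kappa_j((\alpha+\beta)\omega)(\alpha+\beta)^{n-2}g(z+r\alpha\omega)h_0(z-r\beta\omega)\\
\times\prod_{l\ne0,a}\Big(\frac1{\alpha+\beta}\int_{-\beta}^\alpha h_l(z+rt\omega)\,dt\Big)\,d\alpha\,d\beta\,d\omega.
\end{multline}
For $a=0$ the formula is the same, except that $\beta=0$, the factor $h_0$ and the integration in $\beta$ are absent, and the power is $\alpha^{n-1}$. Since $\alpha+\beta\ge1/4$ on the support of the integrand,
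\begin{equation}\label{size}
|\Phi(z)|\lesssim\int_\Sp Yg\prod_{l\ne a}Yh_l\,d\omega,\qquad Yh(\omega)=\int_{-1}^1|h(z+rt\omega)|\,dt.
\end{equation}

\begin{lemma}\label{thin}
Let $s\ge0$ be an integer, and suppose that $|E\cap B(z,t)|\le\varepsilon t^n$ for $2^{-s}r\le t\le r$. Then
\[
\|Y\chi_E\|_{L^\rho(\Sp)}\lesssim\varepsilon^{1/\rho}+2^{-s}\varepsilon^{1/n}\qquad(1\le\rho\le\infty).
\]
\end{lemma}

\begin{proof}
For $0\le i<s$, the range $2^{-i-1}<|t|\le2^{-i}$ contributes $2^{-i}y_i(\omega)$, where $0\le y_i\le1$ and $\|y_i\|_{L^1}\lesssim\varepsilon$. Thus $\|y_i\|_{L^\rho}\lesssim\varepsilon^{1/\rho}$.

The range $|t|\le2^{-s}$ contributes $2^{-s}y(\omega)$ with $0\le y\le2$. Since $|V|^n\lesssim\int_V|t|^{n-1}dt$ for $V\subset\R$, we have $\|y\|_{L^n}^n\lesssim\varepsilon$. Hence $\|y\|_{L^\rho}\lesssim\varepsilon^{1/\max(n,\rho)}$.
\end{proof}

In the next two lemmas $\mathcal Q$ is a family of disjoint dyadic cubes of total measure $\mu<\infty$, $s\ge1$ is an integer, and $r_Q=2^s\ell(Q)$. The first lemma is Seeger's sector argument \cite{S96,S14}, arranged so that the kernel may depend on the cube.

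\begin{lemma}\label{sector}
Let $0<\tau\le1$ and $2^{-s}\le\sigma\le\theta\le1$. For $Q\in\mathcal Q$ let $z_Q\in Q$, and let $v_Q$ be supported in $\tau\le|y|\le2$ with $|v_Q|+|y\cdot\nabla v_Q|\le1$. For $h\in L^2\cap L^\infty$ put $h^Q=h-\phi_{\sigma r_Q}*h$. Then, for some $n_0=n_0(n)\ge1$,
\[
\sum_Q|Q|\Big|\int h^Q(z_Q+r_Qy)v_Q(y)\,dy\Big|\lesssim\theta^{1/4}\mu^{1/2}\|h\|_{L^2}+\big(\theta^{1/2}+\tau^{-1}\theta^{-n_0}\sigma\big)\mu\|h\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $e$ run over a maximal $\theta$-separated subset of $\Sp$, and partition $\Sp$ into sets $S_e\subset B(e,\theta)$. Let $v_{Q,e}$ be the restriction of $v_Q$ to the cone over $S_e$. It is supported in the tube
\[
T_e=\{y:|y\cdot e|\le2,\ |y-(y\cdot e)e|\le4\theta\},
\]
and $\sum_e|T_e|\lesssim1$. Let $\Pi_e$ be the Fourier multiplier operator with symbol $\psi(\theta^{-1/2}e\cdot\xi/|\xi|)$, where $\psi$ is smooth and even, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The integral in the lemma equals
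\begin{equation}\label{split}
\sum_e\int(\Pi_eh^Q)(z_Q+r_Qy)v_{Q,e}(y)\,dy+\sum_e\int h(z_Q+r_Qy)V_{Q,e}(y)\,dy,
\end{equation}
where $V_{Q,e}=(1-\Pi_e)(v_{Q,e}-\phi_\sigma*v_{Q,e})$.

We first estimate $V_{Q,e}$. In the sense of distributions, $e\cdot\nabla v_{Q,e}=\operatorname{div}W+w$ with
\[
W=\Big(e-\frac y{|y|}\Big)v_{Q,e},\qquad w=\frac{y\cdot\nabla v_{Q,e}+(n-1)v_{Q,e}}{|y|}.
\]
Here $|W|\le\theta\chi_{T_e}$ and $|w|\lesssim\tau^{-1}\chi_{T_e}$. On the support of the symbol of $1-\Pi_e$ we have $|e\cdot\xi|\ge\theta^{1/2}|\xi|$. Hence $|\widehat{V_{Q,e}}|\lesssim\theta^{-1/2}(|\widehat W|+\sigma|\widehat w|)$, and Plancherel's theorem gives
\[
\|V_{Q,e}\|_{L^1(2T_e)}\lesssim(\theta^{1/2}+\tau^{-1}\theta^{-1/2}\sigma)|T_e|.
\]
Away from the origin the kernel $k_e$ of $\Pi_e$ satisfies $|\nabla k_e(y)|\lesssim\theta^{1-n_0}|y|^{-n-1}$ for some $n_0\ge1$. Therefore $\int_{|y|\ge2\theta}|k_e-\phi_\sigma*k_e|\lesssim\theta^{-n_0}\sigma$. Points outside $2T_e$ are at distance at least $2\theta$ from $T_e$, so the integral of $|V_{Q,e}|$ outside $2T_e$ is $O(\theta^{-n_0}\sigma|T_e|)$. Thus the second sum in \eqref{split} gives the second term of the lemma.

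For the first sum use $|\Pi_eh^Q|\lesssim M\Pi_eh$. Let $M_e$ be the maximal operator over translates and dilates of $T_e$. By a linear change of variables, it is bounded on $L^2$ uniformly in $e$ and $\theta$. Since $\ell(Q)\le\theta r_Q$, the cube $Q$ lies in $z_Q+Cr_QT_e$. The contribution of the first sum is therefore at most a constant times
\[
\sum_e|T_e|\sum_Q\int_QM_eM\Pi_eh\lesssim\theta^{n-1}\mu^{1/2}\sum_e\|\Pi_eh\|_{L^2}.
\]
There are $O(\theta^{1-n})$ directions $e$, and each $\xi\ne0$ lies in the support of $O(\theta^{3/2-n})$ of the symbols. By the Cauchy--Schwarz inequality, $\sum_e\|\Pi_eh\|_{L^2}\lesssim\theta^{5/4-n}\|h\|_{L^2}$. This gives the first term.
\end{proof}

\begin{lemma}\label{tail}
For $Q\in\mathcal Q$ let $b_Q$ be supported in $Q$, with $\int b_Q=0$ and $\|b_Q\|_{L^1}\le|Q|$. Let $|g|\le\chi_G$, and let $|h_l|\le1$ for $l\ne a$. Denote by $\Lambda_{Q,s}$ the quantity \eqref{form} with $h_a=b_Q$ and $2^j=r_Q$. Then
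\[
\sum_Q|\Lambda_{Q,s}|\lesssim2^{-cs}(\mu+|G|).
\]
\end{lemma}

\begin{proof}
Put $\sigma=2^{-s/2}$, $\theta=2^{-s/(4n_0)}$ and $\tau=2^{-\epsilon s}$, where $\epsilon>0$ is small. Let $U=\{M\chi_G>\tau\}$. Suppose that the $r_Q$-neighborhood of $Q$ is not contained in $U$. Then $|G\cap B(z,r_Q)|\lesssim\tau r_Q^n$ for $z\in Q$. By \eqref{size} and Lemma \ref{thin} with $s=0$, we get $|\Lambda_{Q,s}|\lesssim\tau^{1/n}|Q|$, which is acceptable. For the remaining cubes we may multiply $g$ and the $h_l$ by $\chi_U$. Their squared $L^2$ norms are then $O(|G|/\tau)$.

Replace these functions, one at a time, by their convolutions with $\phi_{\sigma r_Q}$. After the last replacement $\Phi$ has gradient $O(1/(\sigma r_Q))$, and the cancellation of $b_Q$ gives the bound $C2^{-s}\sigma^{-1}|Q|$.

Each replacement produces an error of at most $|Q|\sup_Q|\Phi|$. In this $\Phi$, one function $h$ has been replaced by $h^Q$ and the others are bounded by $1$. Choose $z_Q\in Q$ where $|\Phi|$ is at least half its supremum. By \eqref{Phi},
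\[
\Phi(z_Q)=\int_\Sp\int_0^1h^Q(z_Q+r_Qt\omega)\,w(t,\omega)\,dt\,d\omega,
\]
where $w$ is bounded and $\gamma$-H\"older continuous in $t\in(0,1)$, with uniform constants. If $h$ is $g$ or $h_0$, this holds because $\kappa_j$ is H\"older continuous and the averages in \eqref{Phi} are Lipschitz functions of $\alpha$ and $\beta$. In the other positions $w$ is obtained by integrating a bounded function over $\alpha>t$ or over $\beta>t$, so it is Lipschitz.

Let $w_\tau$ be the mollification of $w\chi_{[2\tau,1]}$ in $t$ at scale $\tau$. It differs from $w$ by $O(\tau^\gamma)$ in $L^1(dt)$. The function $v_Q(t\omega)=c\tau^nt^{1-n}w_\tau(t,\omega)$ satisfies the hypotheses of Lemma \ref{sector}, and
\[
|\Phi(z_Q)|\lesssim\tau^\gamma+\tau^{-n}\Big|\int h^Q(z_Q+r_Qy)v_Q(y)\,dy\Big|.
\]
By that lemma the sum of the errors is at most a constant times
\[
\tau^\gamma\mu+\tau^{-n-1}(\theta^{1/4}+2^{-s/4})(\mu+|G|).
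\]
This is $O(2^{-cs}(\mu+|G|))$ if $\epsilon$ is small enough.
\end{proof}

\subsection{The proof of Proposition \ref{key} for the weak type}
Put $t_l=1/p_l$, $\Theta=\sum_{l\in I}|f_l|^{p_l}$ and $O=\{M\Theta>1\}$. Then $|O|\lesssim\|\Theta\|_{L^1}$. Let $\mathcal Q$ be a dyadic Whitney decomposition of $O$, so that
\[
\operatorname{diam}Q\le\operatorname{dist}(Q,O^c)\le4\operatorname{diam}Q.
\]
Let $E_u=\{2^{u-1}<\Theta\le2^u\}\subset O$ for $u\ge1$. For $z\in Q\in\mathcal Q$ and $t\ge\ell(Q)$ we have
\begin{equation}\label{dens}
\int_{B(z,t)}\Theta\lesssim t^n,\qquad|E_u\cap B(z,t)|\lesssim2^{-u}t^n.
\end{equation}

For $l\in I$ and $u\ge1$, let $b_l^u$ be obtained from $f_l\chi_{E_u}$ by subtracting its mean on each $Q\in\mathcal Q$. Thus $b_l^u$ is a sum of bounded atoms, and it vanishes for large $u$. Put $b_l^0=f_l-\sum_{u\ge1}b_l^u$. By \eqref{dens} and Jensen's inequality,
\begin{equation}\label{bounds}
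|b_l^u|\lesssim2^{ut_l}(\chi_{E_u}+2^{-u})\quad(u\ge1),\qquad|b_l^0|\lesssim1,\qquad\|b_l^0\|_{L^{p_l}}^{p_l}\lesssim\|\Theta\|_{L^1}.
\end{equation}
For $l\notin I$ put $b_l^0=f_l$, and allow only $u=0$.

Let $G=\{|\T(\vec f\,)|>C_0\}\setminus O$, which is a bounded set. We prove that
\begin{equation}\label{goal}
\Big|\int g\,\T(\vec f\,)\Big|\le C(\|\Theta\|_{L^1}+|G|)\qquad\text{whenever }|g|\le\chi_G,
\end{equation}
with $C$ independent of $C_0$. For $C_0\ge2C$ this gives $|G|\le\|\Theta\|_{L^1}$, and part (ii) follows.

Expand $\T(\vec f\,)$ into the terms $\T(b_0^{u_0},\dots,b_m^{u_m})$. For the term with all $u_l=0$, choose $l\in I$ and $q=\max(2,p_l)$. By Theorem \ref{SSS} and \eqref{bounds}, the $q$-th power of its $L^q$ norm is $O(\|\Theta\|_{L^1})$. So this term satisfies \eqref{goal}.

For any other term, let $a$ be the first position at which $u_l$ is largest, and let $u^*=\max_{l\ne a}u_l$. It is enough to treat a fixed $a$. Write $b_a^{u_a}=\sum_Qb_a^{u_a}\chi_Q$. Since $g$ vanishes on $O$, the atom on $Q$ contributes only at the scales $2^j=2^s\ell(Q)$ with $s\ge1$. Let $B$ be a large constant.

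\textbf{The range $s>Bu^*$.} Fix $s$ and $(u_l)_{l\ne a}$, and sum over the admissible $u_a$. On each $Q$ this produces a function of integral zero whose $L^1$ norm is at most $2\int_Q\Theta\lesssim|Q|$. The other inputs are $O(2^{u^*})$. Lemma \ref{tail} gives the bound $C2^{mu^*-cs}(\|\Theta\|_{L^1}+|G|)$. If $B$ is large, this is summable over $s>Bu^*$ and $(u_l)_{l\ne a}$.

\textbf{The range $s\le Bu^*$.} Write $u=u_a$ and $I'=I\setminus\{a\}$. We have $\|b_a^u\|_{L^1}\lesssim2^{u(t_a-1)}\int_{E_u}\Theta$. Let $\rho_l$, $l\in I'$, satisfy $\sum_{I'}1/\rho_l\le1$. We use \eqref{size}, H\"older's inequality on $\Sp$, and Lemma \ref{thin} together with \eqref{dens} and \eqref{bounds}. The total contribution of this range is then at most $C\sum_u\Sigma(u)\int_{E_u}\Theta$, where
\[
\Sigma(u)=2^{u(t_a-1)}\sum_{0\le u_l\le u\ (l\in I')}\ \sum_{1\le s\le Bu^*}\ \prod_{l\in I'}2^{u_lt_l}\big(2^{-u_l/\rho_l}+2^{-s}2^{-u_l/n}\big).
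\]
It remains to choose the $\rho_l$ so that $\Sigma(u)\lesssim1$. Put $d_l=(t_l-1/n)_+$. By hypothesis $\sum_ld_l=1-1/n$, and no $t_l$ equals $1/n$.

\textbf{Case 1: $t_a>1/n$.} Then $\sum_{I'}d_l=1-t_a$ and $\sum_{I'}(t_l-d_l)=1/p-1<1$. We may therefore take $1/\rho_l=t_l-d_l+\epsilon$ with a small $\epsilon>0$. If $t_l<1/n$, the $l$-th factor is $O(2^{-\epsilon u_l})$. If $t_l>1/n$, it equals $2^{u_ld_l}(2^{-\epsilon u_l}+2^{-s})$, and its sum over $u_l\le u$ is $O(2^{ud_l}(2^{-\epsilon u}+2^{-s}))$.

If some $l\in I'$ is of the second kind, we enlarge the range of $s$ and obtain
\[
\Sigma(u)\lesssim\sum_{1\le s\le Bu}(2^{-\epsilon u}+2^{-s})\lesssim1.
\]
Otherwise $\Sigma(u)\lesssim\sum_{(u_l)}u^*2^{-\epsilon u^*}\lesssim1$.

\textbf{Case 2: $t_a<1/n$.} Take $1/\rho_l=\lambda(t_l-d_l)$, where $\lambda\le1$ is as large as the condition $\sum_{I'}1/\rho_l\le1$ allows. Then $1/\rho_l\le\min(t_l,1/n)$, so the $l$-th factor is $O(2^{u(t_l-1/\rho_l)})$. Hence
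\[
\Sigma(u)\lesssim u^{m+1}2^{u\beta},\qquad\beta=t_a-1+\sum_{I'}(t_l-1/\rho_l).
\]
If $\lambda=1$, then $\beta=t_a-1/n<0$. If $\lambda<1$, then $\beta=1/p-2<0$.

This proves \eqref{goal} and completes the proof of Proposition \ref{key}. \qed

\section{Examples}\label{ex}

We now give the examples that prove Theorem \ref{sharp} and complete Theorem \ref{equiv}. Let $K$ be as in Theorem \ref{sharp}. There is a narrow open circular cone $\Gamma$, with unit axis $e$, on which $K(y)\ge c|y|^{-n}$. If all $f_l$ are nonnegative, $f_0$ is supported in $-\Gamma$ and $x\in\Gamma$, then $\C(\vec f\,)(x)$ dominates a multiple of
\[
\mathcal P(\vec f\,)(x)=\int_{-\Gamma}\frac{f_0(z)}{|x-z|^n}\prod_{l=1}^mAf_l(x,x-z)\,dz.
\]
By monotone convergence, a strong or weak estimate for $\C$ implies the same estimate on $\Gamma$ for $\mathcal P$, for all nonnegative lower semicontinuous inputs.

Let $f_l(y)=\varphi_l(|y|)$ with $\varphi_l$ nonincreasing. Let $\Gamma'$ be the cone with the same axis and half the aperture, and let $x=|x|\omega\in\Gamma'$ with $|x|\ge2$. The points $z=-t\omega+v$ with $1<t<|x|$, $v\perp\omega$ and $|v|<c$ lie in $-\Gamma$. The segment from such a point to $x$ stays within distance $c$ of the line $\R\omega$. Integrating over these points, we obtain
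\begin{equation}\label{lower}
\mathcal P(\vec f\,)(x)\gtrsim|x|^{1-n}\prod_{l=0}^m\frac1{|x|}\int_1^{|x|}\varphi_l(2t)\,dt.
\end{equation}

Assume $D\ge n-1$, so that $S=\{l:p_l<n\}$ is not empty. Take $\varphi_l=\chi_{[0,4)}$ for $l\in S$, and
\[
\varphi_l(t)=(2+t)^{-n/p_l}\big(\log(2+t)\big)^{-(1+\epsilon)/p_l}\qquad(l\notin S).
\]
Then $f_l\in L^{p_l}$. Since $n/p=D+|S|+\sum_{l\notin S}n/p_l$, the bound \eqref{lower} gives
\[
\mathcal P(\vec f\,)(x)\gtrsim|x|^{-n/p+D-(n-1)}(\log|x|)^{-(1+\epsilon)\sum_{l\notin S}1/p_l}.
\]
If $D>n-1$, this function is not in $L^{p,\infty}(\Gamma')$. If $D=n-1$, it is not in $L^p(\Gamma')$ for small $\epsilon$, because $\sum_{l\notin S}1/p_l<1/p$.

Next assume that $D=n-1$ and $p_i=n$. Keep the same $\varphi_l$ for $l\in S$. For large $R$ take $\varphi_i(t)=(2+t)^{-1}\chi_{[0,5R)}(t)$, and take $\varphi_l=R^{-n/p_l}\chi_{[0,5R)}$ for the remaining $l$. The product of the norms is $O((\log R)^{1/n})$. But \eqref{lower} gives $\mathcal P(\vec f\,)(x)\gtrsim R^{-n/p}\log R$ for $x\in\Gamma'$ with $R\le|x|\le2R$. So the weak norm is at least $c\log R$, and Theorem \ref{sharp} is proved.

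Finally we turn to Theorem \ref{equiv}. The exponents in (c) have $D=0$, and $p\le1$ once $m\ge n$, so (b) implies (c). Suppose that the estimate in (c) holds for some $m$. Choose $R\ge2$ so large that $B_1=B(Re,1)\subset\Gamma$ and $B_2=B(-Re,2)\subset-\Gamma$. Given $h\in L^n$ and $0<\delta\le1/2$, take $f_0=\chi_{B_2}$ and $f_1=\dots=f_m=H$, where $H(y)=\av h_{1,B(y,2\delta)}$. We obtain
\[
\Big\|\Big(\int_{B_2}AH(x,x-z)^m\,dz\Big)^{1/m}\Big\|_{L^n(B_1)}\lesssim\|h\|_{L^n}.
\]
If $x\in B_1$, $\omega\in\Sp$ and $|\omega-e|\le1/(4R)$, then the ball $B(x-2R\omega,\delta)$ lies in $B_2$. For every $z$ in this ball,
\[
AH(x,x-z)\gtrsim\int_0^1\av h_{1,B(x-t\omega,\delta)}\,dt.
\]
Hence the part of $\mathcal N_\delta h$ that corresponds to this cap of directions has $L^n(B_1)$ norm $O(\delta^{-n/m}\|h\|_{L^n})$. This part depends only on the values of $h$ within distance $2$ of $B_1$. Summing over translates of $B_1$ and over finitely many rotations of the cap, we get
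\[
\|\mathcal N_\delta h\|_{L^n}\le C_m\delta^{-n/m}\|h\|_{L^n}.
\]
As $m$ can be taken arbitrarily large, \eqref{Nik} follows. Thus (c) implies (a).

\begin{thebibliography}{99}

\bibitem{BRS} D. Beltran, J. Roos and A. Seeger, \emph{Multi-scale sparse domination}, Mem. Amer. Math. Soc. \textbf{298} (2024).

\bibitem{Cal} C. P. Calder\'on, \emph{On commutators of singular integrals}, Studia Math. \textbf{53} (1975).

\bibitem{CDY} M. Cao, B. Du and K. Yabuta, \emph{Multi-scale analysis for multilinear operators}, arXiv:2610.16088.

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, arXiv:2612.01785.

\bibitem{CDR} M. Christ, J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal operators related to the Radon transform and the Calder\'on--Zygmund method of rotations}, Duke Math. J. \textbf{53} (1986).

\bibitem{CJ} M. Christ and J.-L. Journ\'e, \emph{Polynomial growth estimates for multilinear singular integral operators}, Acta Math. \textbf{159} (1987).

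\bibitem{Cor} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977).

\bibitem{DL} Y. Ding and X. Lai, \emph{Weak type $(1,1)$ bound criterion for singular integrals with rough kernel and its applications}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{DS} G. Dosidis and L. Slav\'ikov\'a, \emph{Multilinear singular integrals with homogeneous kernels near $L^1$}, Math. Ann. (2024); arXiv:2212.00487.

\bibitem{DGY} X. T. Duong, L. Grafakos and L. Yan, \emph{Multilinear operators with non-smooth kernels and commutators of singular integrals}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{GH} L. Grafakos and P. Honz\'ik, \emph{A weak-type estimate for commutators}, Int. Math. Res. Not. (2012).

\bibitem{GK} L. Grafakos and N. Kalton, \emph{Multilinear Calder\'on--Zygmund operators on Hardy spaces}, Collect. Math. \textbf{52} (2001).

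\bibitem{GNNS} L. Grafakos, S. Nakamura, H. V. Nguyen and Y. Sawano, \emph{Conditions for boundedness into Hardy spaces}, Math. Nachr. \textbf{292} (2019). Lemma numbers refer to the 2017 arXiv version.

\bibitem{Hon} P. Honz\'ik, \emph{Multilinear rough singular integral operators may not be of the weak type at the endpoint}, arXiv:2610.10856.

\bibitem{Lai} X. Lai, \emph{Multilinear estimates for Calder\'on commutators}, Int. Math. Res. Not. (2020).

\bibitem{LLS} F. Liu, S. Liu and M. Shi, \emph{A criterion on weak type $(1,1)$ bound of rough singular integrals}, arXiv:2608.22402.

\bibitem{S96} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{S14} A. Seeger, \emph{A weak type bound for a singular integral}, Rev. Mat. Iberoam. \textbf{30} (2014).

\bibitem{SSS} A. Seeger, C. K. Smart and B. Street, \emph{Multilinear singular integral forms of Christ--Journ\'e type}, Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1231.

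\bibitem{Tao} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. \textbf{96} (1999).

\end{thebibliography}

\end{document}
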